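\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{col}{Corollary}[section]

\title{\sc Two sharp criteria for infinite divisibility on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sapatinas, Shanbhag \& Gupta (2011) proved that a distribution $\{p_x\}$ on the integers is infinitely divisible if the differences $p_n-p_{n+1}$ and $p_{-n}-p_{-n-1}$, $n\ge0$, form log-convex sequences. We show that the $n$th ratio of consecutive differences need only be at least $n/(n+1)$ times each earlier ratio, and that this factor is optimal for every $n$. When the tails decay exponentially, weighted differences may be used. It follows that a density which is log-convex and hyperbolically monotone on each half-line is infinitely divisible. By a different method, based on a matrix inequality for zeros of rational functions, we also prove infinite divisibility when the differences divided by $2n+1$ are completely monotone; the weight $2n+1$ is the largest possible. This gives a two-sided version of Kristiansen's (1994) theorem on gamma mixtures: for independent $U$, uniform on $(0,1)$, and $X_r$, gamma with shape $r$, the product $WUX_r$ is infinitely divisible for every independent real $W$ if and only if $r\le3$.

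\vspace{2mm}
\noindent{\bf Key words and phrases}: Infinite divisibility; Kaluza sequences; Log-convexity; Mixtures of gamma distributions; Weyl's inequality; Wiener-Hopf factorization

\vspace{2mm}
\noindent{\bf AMS Subject Classification}: Primary 60E07; secondary 60E05, 15A42
\end{abstract}

\section{Introduction}

Goldie (1967) and Steutel (1967) showed that mixtures of exponential distributions are infinitely divisible (i.d.). On the half-line, their theorem has been extended in two directions. First, complete monotonicity of the density or probability function can be weakened to log-convexity. This goes back to Kaluza (1928); see Steutel (1970), Warde \& Katti (1971) and, for criteria going beyond log-convexity, Bondesson (1987). Second, scale mixtures of gamma distributions with shape $2$ are i.d. This was conjectured by Steutel (1970) and proved by Kristiansen (1994); Berg, Koumandos \& Pedersen (2021) give its history and many applications.

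Less is known on the whole line. Shanbhag \& Sreehari (1977, Theorem 5) and Steutel \& van Harn (2004, Theorems VI.3.13 and VI.7.10) treat distributions that are completely monotone on each side of the origin. Rao {\em et al.} (2009) derived these results from the Wiener-Hopf factorization. Developing that method, Sapatinas, Shanbhag \& Gupta (2011), henceforth {\tt SSG}, proved in their Theorem 3.1 that a distribution $\{p_x\}$ on $\ZZ$ is i.d.\ whenever
\begin{equation}\label{eq:diff}
\{p_n-p_{n+1}:\ n\ge0\}\quad\text{and}\quad\{p_{-n}-p_{-n-1}:\ n\ge0\}
\end{equation}
are nonnegative and log-convex. They also showed, by examples, that log-convexity of the two halves of $\{p_x\}$ itself is not enough. We know of no later improvement of their theorem.

We prove two results. Theorem \ref{th:A} allows the ratios of consecutive terms in (\ref{eq:diff}) to fall: the $n$th ratio need only be at least $n/(n+1)$ times each earlier one. It also lets the differences on one side be weighted by the decay rate of the other side. Thus it contains both the theorem of {\tt SSG} and the one-sided log-convexity criterion. It yields a sharp extra condition under which a distribution with log-convex halves is i.d.

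Theorem \ref{th:B} carries the second direction over to the whole line. It requires only that the sequences (\ref{eq:diff}), divided by $2n+1$, be completely monotone. These sequences need not be monotone, so the random walk behind the Wiener-Hopf method is no longer available, and we use a matrix argument instead. The same argument gives a short proof of Kristiansen's theorem. The factor $n/(n+1)$ and the weight $2n+1$ are both optimal for every $n$, and the natural common generalization of Theorem \ref{th:B} and the theorem of {\tt SSG} is false.

Section \ref{sec:aux} contains three lemmas. Section \ref{sec:main} gives the theorems and their corollaries, followed by remarks and examples on their sharpness. Throughout, we use the facts that weak limits of i.d.\ laws are i.d., that an i.d.\ characteristic function has no real zeros, and that the L\'evy-Khintchine representation is unique, even among signed measures.

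\section{Auxiliary lemmas and some observations}\label{sec:aux}

Our first theorem rests on the following notion.

\begin{defin}\label{def}
A sequence $\{v_n:\ n\ge0\}$ with $v_0>0$ is called nearly log-convex if either $v_n=0$ for all $n\ge1$, or all $v_n$ are positive and the ratios $\rho_n=v_{n+1}/v_n$ satisfy
\begin{equation}\label{eq:nlc}
\rho_n\ \ge\ \frac{n}{n+1}\,\rho_j,\qquad 0\le j<n.
\end{equation}
\end{defin}

The property survives an increase of $v_0$ and multiplication of $v_n$ by $Ct^n$, where $C,t>0$. For positive sequences it also survives the shifts $\{v_n\}\mapsto\{v_{n+k}\}$, $k\ge0$. A positive sequence is nearly log-convex if and only if
\begin{equation}\label{eq:ug}
v_n=u_ng_n,\quad\text{with $\{u_n\}$ log-convex, $\{g_n\}$ nonincreasing and $\{ng_n\}$ nondecreasing,}
\end{equation}
for some positive $u_n$ and $g_n$. Indeed, (\ref{eq:ug}) gives $\rho_j\le u_{j+1}/u_j\le u_{n+1}/u_n\le\frac{n+1}{n}\rho_n$ for $j<n$. For the converse, take $u_{n+1}/u_n=\max_{j\le n}\rho_j$.

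\begin{lemma}\label{lem:log}
If $\{v_n\}$ is nearly log-convex, then the formal power series $\log\sum_{n\ge0}(v_n/v_0)z^n$ has nonnegative coefficients.
\end{lemma}

\pf We may assume that all $v_n>0$. Write the series as $\sum_{k\ge1}r_kz^k/k$, so that $nv_n=\sum_{k=1}^nr_kv_{n-k}$ and $r_1>0$. Suppose that $r_1,\ldots,r_n\ge0$, and put $\rho=\max_{j<n}\rho_j$. By (\ref{eq:nlc}),
\[
0\le(n+1)v_{n+1}-\rho\,nv_n=r_{n+1}v_0+\sum_{k=1}^nr_k(v_{n+1-k}-\rho v_{n-k})\le r_{n+1}v_0 .
\]
The lemma follows by induction. \qed

\begin{lemma}\label{lem:shift}
Let $\{v_n\}$ be nearly log-convex, and let $\omega_0>0$ and $\omega_1,\omega_2,\ldots\ge0$ be such that $A_n=\sum_{k\ge0}\omega_kv_{n+k}$ is finite for all $n\ge0$. Then $\{A_n\}$ is nearly log-convex.
\end{lemma}

\pf Again we may assume that all $v_n>0$. Fix $0\le j<n$ and put $\sigma=(n+1)/n$. Then
\[
\sigma A_{n+1}A_j-A_nA_{j+1}=\sum_{k,l\ge0}\omega_k\omega_lT_{kl},\qquad T_{kl}=v_{n+k}v_{j+l}(\sigma\rho_{n+k}-\rho_{j+l}),
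\]
so it suffices to show that $T_{kl}+T_{lk}\ge0$. After shifting $\{v_n\}$, we need only consider $T_{0t}+T_{t0}$ with $t\ge0$.

By (\ref{eq:nlc}) we have $T_{t0}\ge0$, and the number $m=\sigma\rho_n$ satisfies $m\ge\rho_i$ for all $i\le n$. Put $s=j+t$. If $\rho_s\le m$, then $T_{0t}\ge0$ and we are done. Otherwise $s>n$, and $\rho_s=m(1+D)$ with $D>0$, so that
\[
T_{0t}=-v_nv_s\,mD .
\]
Let $d=n-j$; then $1\le d\le n$ and $t>d$. Since $\rho_i\ge\frac{i}{i+1}\rho_s$ for $i>s$,
\[
\frac{v_{n+t}v_j}{v_nv_s}=\frac{\rho_s\cdots\rho_{s+d-1}}{\rho_j\cdots\rho_{n-1}}\ \ge\ (1+D)^d\,\frac{s+1}{s+d}.
\]
For the same reason, $\sigma\rho_{n+t}\ge(1+\varepsilon)\rho_s$, where
\[
\varepsilon=\frac{t}{n(n+t+1)}\ \ge\ \frac{d}{n(n+d+1)}\ \ge\ \frac{d}{4(s+1)^2}.
\]
Hence $\sigma\rho_{n+t}-\rho_j\ge m(D+\varepsilon)$. Finally,
\[
(1+D)^d(D+\varepsilon)\ \ge\ D+dD^2+\varepsilon\ \ge\ D\big(1+2\sqrt{d\varepsilon}\,\big)\ \ge\ D\,\frac{s+d}{s+1}.
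\]
These estimates give $T_{t0}\ge v_nv_s\,mD$, as required. \qed

The last lemma uses Weyl's inequality (Bhatia, 1997, Theorem II.3.6): for each $q>0$, the sum of the $q$th powers of the moduli of the eigenvalues of a square matrix is at most the sum of the $q$th powers of its singular values. For Hermitian matrices, $\ge$ denotes the positive semidefinite order.

\begin{lemma}\label{lem:zeros}
Let $N\ge1$ and $L\ge0$. Let $t_0=0$, let $t_1,\ldots,t_N\in(-1,1)\setminus\{0\}$ and $s_1,\ldots,s_L\in(-1,1)$, and let
\begin{equation}\label{eq:Psi}
\Psi(\zeta)=\sum_{i=0}^N\frac{M_i\,\zeta}{(1-t_i\zeta)^2}-\sum_{l=1}^L\frac{M'_l\,\zeta}{(\zeta-s_l)^2},
\end{equation}
with all $M_i,M_l'>0$. Suppose that $\zeta_1,\ldots,\zeta_N$ are distinct zeros of $\Psi$ with $|\zeta_k|>1$, and that each $\zeta_k$ either lies in the open upper half-plane or is real with $\Psi'(\zeta_k)<0$. Then
\[
\sum_{k=1}^N|\zeta_k|^{-q}\ \le\ \sum_{i=1}^N|t_i|^q\qquad\text{for all }q>0 .
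\]
\end{lemma}

\pf For $\zeta\neq\eta$, direct computation gives
\begin{equation}\label{eq:dd}
\frac{\Psi(\zeta)-\Psi(\eta)}{\zeta-\eta}=\sum_{i=0}^N\frac{M_i(1-t_i^2\zeta\eta)}{(1-t_i\zeta)^2(1-t_i\eta)^2}+\sum_{l=1}^L\frac{M_l'(\zeta\eta-s_l^2)}{(\zeta-s_l)^2(\eta-s_l)^2}.
\end{equation}
For $\zeta=\eta$ the right side equals $\Psi'(\zeta)$. Let $E_{jk}$ be its value at $\zeta=\zeta_k$, $\eta=\bar\zeta_j$. Both points are zeros of $\Psi$, and they coincide only if $j=k$ and $\zeta_k$ is real. So $E$ is a diagonal matrix and $E\le0$.

Let $Z={\rm diag}(\zeta_k)$, $T={\rm diag}(t_1,\ldots,t_N)$ and $S={\rm diag}(s_l)$, and let $e$ be the row vector of $N$ ones. Define an $N\times N$ matrix $X$ and an $L\times N$ matrix $Y$ by
\[
X_{ik}=\frac{\sqrt{M_i}\,t_i}{(1-t_i\zeta_k)^2},\qquad Y_{lk}=\frac{\sqrt{M_l'}}{(\zeta_k-s_l)^2}.
\]
Then (\ref{eq:dd}) reads
\[
E=M_0e^*e+X^*T^{-2}X-Z^*X^*XZ+Z^*Y^*YZ-Y^*S^2Y .
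\]
With $G=X^*X-Y^*Y$ and $D=T^{-2}-I>0$, this becomes
\begin{equation}\label{eq:stein}
Z^*GZ-G=Q,\qquad Q=M_0e^*e+X^*DX+Y^*(I-S^2)Y-E .
\end{equation}
All four summands of $Q$ are positive semidefinite. Since $|\zeta_k|>1$, iteration of (\ref{eq:stein}) gives
\[
G=\sum_{m\ge1}(Z^{-m})^*QZ^{-m}\ \ge\ M_0\sum_{m\ge1}(eZ^{-m})^*(eZ^{-m}).
\]
The $\zeta_k$ are distinct, so the vectors $eZ^{-m}$ span $\mathbb C^N$, and $G$ is positive definite.

Put $B=G^{1/2}ZG^{-1/2}$ and $C=XG^{-1/2}$. As $X^*X\ge G$, we have $C^*C\ge I$, and hence $CC^*\ge I$ because $C$ is square. By (\ref{eq:stein}), $B^*B-I\ge C^*DC$. The matrix $C^*DC$ has the same eigenvalues as $D^{1/2}CC^*D^{1/2}$, and the latter matrix is $\ge D$. By the min-max principle, the $k$th smallest eigenvalue of $B^*B$ is at least the $k$th smallest of the numbers $t_i^{-2}$. Thus the singular values of $B^{-1}$, suitably ordered, are at most $|t_1|,\ldots,|t_N|$. The eigenvalues of $B^{-1}$ are the $1/\zeta_k$, and Weyl's inequality completes the proof. \qed

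\begin{remark}
{\rm The proof of Lemma \ref{lem:log} is the classical induction for log-convex sequences (see Warde \& Katti, 1971), run without discarding the factor $(n+1)/n$. We claim no novelty for this one-sided statement; compare Bondesson (1987). What the two-sided problem needs is Lemma \ref{lem:shift}. For log-convex sequences, that lemma is immediate from closure under addition, and {\tt SSG} use it in this form. The idea of proving infinite divisibility of gamma mixtures by comparing zeros with poles is Steutel's, and it is the route taken by Kristiansen (1994). Matrix majorization has been applied to other problems on zeros of polynomials, for instance by Pereira (2003).}
\end{remark}

\section{Results based on nearly log-convex and completely monotone sequences}\label{sec:main}

Subsection \ref{sub:1} contains the two theorems and their corollaries. Subsection \ref{sub:2} compares them with earlier results and shows that their constants cannot be improved. For a distribution $\{p_x\}$ on $\ZZ$ we write $P(z)=\sum_xp_xz^x$, $|z|=1$.

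\subsection{The two key theorems and their corollaries}\label{sub:1}

\begin{theorem}\label{th:A}
Let $\{p_x\}$ be a probability distribution on $\ZZ$, and let $a,b\in[0,1]$ satisfy
\begin{equation}\label{eq:ab}
\limsup_{n\to\infty}p_n^{1/n}\le a,\qquad\limsup_{n\to\infty}p_{-n}^{1/n}\le b .
\end{equation}
(The choice $a=b=1$ is always allowed.) If the sequences
\[
v_n^+=p_n-b\,p_{n+1},\qquad v_n^-=p_{-n}-a\,p_{-n-1},\qquad n\ge0,
\]
are nearly log-convex, then $\{p_x\}$ is i.d.
\end{theorem}

\pf We first reduce to the case $a,b<1$. For $0<t<1$, consider the distribution proportional to $\tilde p_x=t^{|x|}p_x$. It satisfies (\ref{eq:ab}) with $at$ and $bt$ in place of $a$ and $b$. Since $p_{n+1}=\sum_{k\ge0}b^kv^+_{n+1+k}$, we have
\[
\tilde p_n-bt\,\tilde p_{n+1}=t^n\Big(v_n^++(1-t^2)\sum_{k\ge1}b^kv^+_{n+k}\Big),\qquad n\ge0 .
\]
This is nearly log-convex by Lemma \ref{lem:shift}, and the same holds on the negative side. The new distribution tends to $\{p_x\}$ as $t\to1$. So we may assume that $a,b<1$.

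Next we show that
\begin{equation}\label{eq:mono}
v^+_{j+1}\le a\,v^+_j,\qquad v^-_{j+1}\le b\,v_j^-,\qquad j\ge0 .
\end{equation}
By symmetry it is enough to treat $v^+$, which we may take to be positive. Fix $j$ and put $\rho=v^+_{j+1}/v^+_j$. By (\ref{eq:nlc}), $nv_n^+\rho^{-n}$ is nondecreasing for $n>j$. As $v_n^+\le p_n$, (\ref{eq:ab}) forces $\rho\le a$.

In the function $(1-az)(1-b/z)P(z)$, the coefficients of $z^n$ and $z^{-n}$, $n\ge1$, are $v_n^+-av^+_{n-1}$ and $v^-_n-bv^-_{n-1}$. They are nonpositive by (\ref{eq:mono}), while the sum of all the coefficients is $(1-a)(1-b)>0$. Hence
\[
(1-az)(1-b/z)P(z)=d\,(1-R(z)),
\]
where $d>0$, and $R$ has nonnegative coefficients with sum less than $1$. Write
\[
\sum_{m\ge1}\frac{R(z)^m}{m}=h_0+\sum_{n\ge1}h_nz^n+\sum_{n\ge1}h_{-n}z^{-n}.
\]
The $h_x$ are nonnegative and summable. Putting $\nu_n=a^n/n-h_n$ and $\nu_{-n}=b^n/n-h_{-n}$ for $n\ge1$, we obtain
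\begin{equation}\label{eq:levy}
P(z)=de^{-h_0}\exp\Big(\sum_{x\ne0}\nu_xz^x\Big).
\end{equation}
Now let $\sum_{k\ge0}\omega_kz^{-k}=\exp(\sum_{n\ge1}h_{-n}z^{-n})$. The $\omega_k$ are nonnegative and summable, and $\omega_0=1$. By (\ref{eq:levy}),
\[
de^{-h_0}\exp\Big(\sum_{n\ge1}\nu_nz^n\Big)=\Big(\sum_{k\ge0}\omega_kz^{-k}\Big)(1-b/z)P(z).
\]
The left side is a power series in $z$. The right side shows that its $n$th coefficient is $\sum_k\omega_kv^+_{n+k}$. By Lemmas \ref{lem:shift} and \ref{lem:log}, $\nu_n\ge0$ for all $n\ge1$. By symmetry $\nu_{-n}\ge0$ too, and (\ref{eq:levy}) shows that $\{p_x\}$ is compound Poisson. \qed

\begin{col}\label{col:lc}
Let $\{p_x\}$ be a positive probability distribution on $\ZZ$ with $\{p_n:\ n\ge0\}$ and $\{p_{-n}:\ n\ge0\}$ log-convex, and let $a,b\in[0,1]$ satisfy (\ref{eq:ab}). If
\[
n\Big(1-b\,\frac{p_{n+1}}{p_n}\Big)\quad\text{and}\quad n\Big(1-a\,\frac{p_{-n-1}}{p_{-n}}\Big)
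\]
are nondecreasing in $n\ge0$, then $\{p_x\}$ is i.d.
\end{col}

\pf The ratios $p_{n+1}/p_n$, $n\ge0$, are nondecreasing and, by summability, less than $1$. So $v^+_n$ has the form (\ref{eq:ug}) with $u_n=p_n$ and $g_n=1-bp_{n+1}/p_n$. The same applies to $v_n^-$. \qed

In the corollaries on $\RR$, we consider probability distributions made up of a mass $\alpha\ge0$ at the origin and an absolutely continuous part with density $f$, where
\begin{equation}\label{eq:f}
f(\pm x)=\int_x^\infty v_\pm(y)\,dy,\qquad x>0 .
\end{equation}

\begin{col}\label{col:cont}
Suppose that each of $v_+$ and $v_-$ in (\ref{eq:f}) either vanishes or is a product $ug$ of positive continuous functions on $(0,\infty)$, with $u$ log-convex, $g$ nonincreasing and $xg(x)$ nondecreasing. Then the distribution is i.d.
\end{col}

\pf The factor $u$ must be nonincreasing. Otherwise it would grow exponentially, and since $g(x)\ge g(1)/x$ for $x\ge1$, the integral in (\ref{eq:f}) would diverge. So $v_+$ and $v_-$ are nonincreasing.

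For $\delta>0$ and $n\ge0$, put $q_n^\pm=\delta^2\sum_{k>n}v_\pm(k\delta)$. If $n\ge1$ and $(n-1)\delta<x\le n\delta$, then
\[
f(\pm(x+2\delta))\le q_n^\pm/\delta\le f(\pm x).
\]
Also $q_0^\pm=\delta^2v_\pm(\delta)+q_1^\pm\le3\int_0^\delta f(\pm x)\,dx$, which tends to $0$ with $\delta$. Let $\{p_x\}$ be the distribution with $p_{\pm n}$ proportional to $q_n^\pm$ for $n\ge1$, and $p_0$ proportional to $\alpha+\max(q_0^+,q_0^-)$. Rescaled to the lattice $\delta\ZZ$, it converges weakly to the given distribution as $\delta\to0$.

The sequences (\ref{eq:diff}) are proportional to $\{v_\pm((n+1)\delta)\}$, apart from a possible increase of the initial term. By (\ref{eq:ug}) they are nearly log-convex, so Theorem \ref{th:A} applies with $a=b=1$. \qed

A positive function $f$ on $(0,\infty)$ is called hyperbolically monotone if $\log f(e^t)$ is concave in $t$ (see Bondesson, 1992).

\begin{col}\label{col:hm}
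Let $f$ be a positive probability density on $\RR\setminus\{0\}$. If $f(x)$ and $f(-x)$, $x>0$, are both log-convex and hyperbolically monotone, then $f$ is i.d., and so is every mixture of $f$ with a mass at the origin.
\end{col}

\pf The two hypotheses together make $f$ continuously differentiable on $(0,\infty)$. They say that $g=-f'/f$ is nonincreasing and that $xg(x)$ is nondecreasing there. Integrability of $f$ gives $g>0$. Thus $v_+=fg$ is as in Corollary \ref{col:cont}, and likewise $v_-$. \qed

\begin{theorem}\label{th:B}
Let $\{p_x\}$ be a probability distribution on $\ZZ$ such that the sequences
\[
\frac{p_n-p_{n+1}}{2n+1}\quad\text{and}\quad\frac{p_{-n}-p_{-n-1}}{2n+1},\qquad n\ge0,
\]
are completely monotone. Then $\{p_x\}$ is i.d.
\end{theorem}

\pf Let $v_n^\pm$ denote the sequences (\ref{eq:diff}), and let $V^\pm(z)=\sum_nv^\pm_nz^n$. By Hausdorff's theorem, $v_n^\pm=(2n+1)\int c^n\mu_\pm(dc)$ for finite measures $\mu_\pm$ on $[0,1)$. Round $c$ down to a multiple of $1/m$, recompute $p_{\pm n}=\sum_{k\ge n}v_k^\pm$ for $n\ge1$, replace $p_0$ by $p_0+1/m$, and normalize. The resulting distributions satisfy the hypothesis and converge to $\{p_x\}$ as $m\to\infty$. We may therefore assume that $\mu_+$ and $\mu_-$ have finite supports and positive masses at $0$. Then
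\begin{equation}\label{eq:V}
V^+(z)=\alpha_++\sum_{j=1}^Jm_j\frac{1+c_jz}{(1-c_jz)^2},
\end{equation}
with $\alpha_+>0$, $m_j>0$ and distinct $c_j\in(0,1)$, and $V^-$ has the same form. The function $P$ is rational, and
\begin{equation}\label{eq:PV}
(1-1/z)P(z)=V^+(z)-z^{-1}V^-(1/z).
\end{equation}
We may suppose that $P$ is not constant. It then has only finitely many critical values, so after a further arbitrarily small increase of $p_0$, all its zeros are simple.

Put $\Psi(\zeta)=(\zeta-1/\zeta)P(\zeta^2)=\zeta V^+(\zeta^2)-\zeta^{-1}V^-(\zeta^{-2})$. Because
\[
\frac{\zeta(1+c\zeta^2)}{(1-c\zeta^2)^2}=\frac12\Big(\frac{\zeta}{(1-\sqrt c\,\zeta)^2}+\frac{\zeta}{(1+\sqrt c\,\zeta)^2}\Big),
\]
the function $\Psi$ has the form (\ref{eq:Psi}), with $N=2J$ and with $t_1,\ldots,t_N$ the numbers $\pm\sqrt{c_j}$. For real $t$,
\begin{equation}\label{eq:im}
{\rm Im}\,\frac{\zeta}{(1-t\zeta)^2}=\frac{(1-t^2|\zeta|^2)\,{\rm Im}\,\zeta}{|1-t\zeta|^4},
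\end{equation}
and on the unit circle $\zeta/(\zeta-t)^2$ is the complex conjugate of $\zeta/(1-t\zeta)^2$. Hence
\[
2\sin\theta\ {\rm Re}\,P(e^{2i\theta})={\rm Im}\,\Psi(e^{i\theta})>0,\qquad0<\theta<\pi .
\]
As $P(1)=1$, the real part of $P$ is positive on the whole unit circle.

By (\ref{eq:V}) and (\ref{eq:PV}), $P(\infty)=\alpha_+>0$, and the poles of $P$ in $|z|>1$ are the double poles $1/c_j$. By the argument principle, $P$ has exactly $2J$ zeros $z_1,\ldots,z_{2J}$ in $|z|>1$. Dividing $P$ by $\prod_k(1-z/z_k)\prod_j(1-c_jz)^{-2}$ leaves a function without zeros or poles in $1\le|z|\le\infty$. So in the Laurent expansion of $\log P$ about the unit circle, the coefficient of $z^n$, $n\ge1$, is the real number
\begin{equation}\label{eq:nu}
\nu_n=\frac1n\Big(2\sum_{j=1}^Jc_j^n-\sum_{k=1}^{2J}z_k^{-n}\Big).
\end{equation}

We show that $\nu_n\ge0$; we may take $J\ge1$. On $[1,\infty)$, the function $P$ is positive at $1$, near $\infty$, and on both sides of each pole. Its zeros there thus fall into consecutive pairs $z'<z''$ with $P'(z')<0$. For each such pair, select the two points $\pm\sqrt{z'}$. At both of them $\Psi=0$ and $\Psi'=2(z'-1)P'(z')<0$. For each remaining $z_k$, select its square root in the open upper half-plane.

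This produces $2J$ distinct zeros $\zeta_1,\ldots,\zeta_{2J}$ of $\Psi$ to which Lemma \ref{lem:zeros} applies. Since $z'<z''$ in each pair,
\[
\sum_{k=1}^{2J}|z_k|^{-n}\ \le\ \sum_{k=1}^{2J}|\zeta_k|^{-2n}\ \le\ \sum_{i=1}^{2J}|t_i|^{2n}=2\sum_{j=1}^Jc_j^n .
\]
Hence $\nu_n\ge0$. By symmetry, the coefficients of the negative powers of $z$ in $\log P$ are nonnegative too, so $\{p_x\}$ is compound Poisson. \qed

\begin{col}\label{col:gamma}
(i) If $v_+(x)/x$ and $v_-(x)/x$ in (\ref{eq:f}) are completely monotone on $(0,\infty)$, then the distribution is i.d.

(ii) Let $U$ be uniform on $(0,1)$, and let $X_r$ be gamma with shape $r>0$ and independent of $U$. Then $WUX_r$ is i.d.\ for every real random variable $W$ independent of $(U,X_r)$ if and only if $r\le3$.
\end{col}

\pf The density of $UX_r$ is $\Gamma(r)^{-1}\int_x^\infty y^{r-2}e^{-y}dy$, $x>0$. By Bernstein's theorem, the distributions in (i) are therefore exactly those of the variables $WUX_3$. To show that they are i.d., we may assume that $W$ takes finitely many values, all nonzero. Then $\alpha=0$, and each $v_\pm(x)$ is a finite sum $x\sum_jm_je^{-\lambda_jx}$ with $m_j,\lambda_j>0$.

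Put $q_n^\pm=\delta^2\sum_{k\ge n}v_\pm((k+\frac12)\delta)$, and define $\{p_x\}$ from these numbers as in the proof of Corollary \ref{col:cont}. It satisfies the hypothesis of Theorem \ref{th:B}. By convergence of Riemann sums, its rescaled version tends to the law of $WUX_3$ as $\delta\to0$. This proves (i), and (ii) for $r=3$.

For $r<3$, $X_r$ has the law of $X_3$ times an independent beta variable, which can be absorbed into $W$. For $r>3$, let $W=\pm1$ with equal probabilities. The characteristic function of $WUX_r$ is then
\[
\EE\,\frac{\sin(tX_r)}{tX_r}=\frac{\sin((r-1)\arctan t)}{(r-1)\,t\,(1+t^2)^{(r-1)/2}},
\]
which vanishes at $t=\tan(\pi/(r-1))$. \qed

\subsection{Remarks on scope and sharpness}\label{sub:2}

\begin{remark}
{\rm Theorem 3.1 and Corollary 3.1 of {\tt SSG} are the case of our Theorem \ref{th:A} in which $a=b=1$ and $g_n\equiv1$ in (\ref{eq:ug}). Their Corollary 3.3 is the case $g\equiv1$ of our Corollary \ref{col:cont}. The factorization in the proof of Theorem \ref{th:A} is a weighted form of the one used by Rao {\em et al.} (2009) and {\tt SSG}. The choice $a=1$, $b=0$ recovers the infinite divisibility of log-convex distributions on $\{0,1,\ldots\}$.

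The new hypothesis does not require log-convexity even far out in the tails. For instance, Corollary \ref{col:cont} applies, with $u(x)=(1+x)^{-5/2}$, when $v_\pm(x)$ are multiples of
\[
(1+x)^{-3}\exp\Big(\frac12\int_0^x\frac{\sin y}{1+y}\,dy\Big),
\]
and this function is not log-convex on any half-line.}
\end{remark}

\begin{remark}
{\rm For no $n$ can the factor $n/(n+1)$ in Theorem \ref{th:A} be lowered. The following family shows this. Within it, the conditions of Theorem \ref{th:A} and Corollary \ref{col:lc} are necessary as well as sufficient.}
\end{remark}

\begin{example}
{\rm Fix $N\ge1$, $0<b<1$ and $0<c\le a<1$. Let $p_{-n}=p_0b^n$ for $n\ge0$. Let $p_{n+1}/p_n$ equal $c$ for $0\le n\le N$, and $a$ for $n>N$. Put $\theta=(1-ab)/(1-bc)$; every value in $(0,1]$ can occur. The sequence $v^-$ is geometric. The ratios of $v^+$ are $c$ for $n<N$, $\theta c$ for $n=N$, and $a$ for $n>N$. So Theorem \ref{th:A} and Corollary \ref{col:lc} apply exactly when $\theta\ge N/(N+1)$.

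Here $P(z)=V(z)/(1-b/z)$ with $V(z)=\sum_nv_n^+z^n$. Since $v^+$ is strictly decreasing, $V$ has no zeros in $|z|\le1$, as one sees on multiplying by $1-z$. Moreover,
\[
V(z)=v_0^+\,\frac{1-(1-\theta)(cz)^{N+1}}{1-cz}+O(z^{N+2}).
\]
The coefficient of $z^{N+1}$ in $\log P$ is therefore $c^{N+1}(\theta-N/(N+1))$. Hence $\{p_x\}$ is i.d.\ if and only if $\theta\ge N/(N+1)$.

As $b\to1$, $\theta$ tends to the corresponding factor $(1-a)/(1-c)$ for the unweighted differences (\ref{eq:diff}), so the constant is sharp for these too. The case $N=1$, $a=b$ is Example 3.5 of {\tt SSG}. It was shown there to be non-i.d.\ for $\theta<1/2$, under one further restriction.}
\end{example}

\begin{remark}
{\rm Theorem \ref{th:B} and Corollary \ref{col:gamma} contain the two-sided results for completely monotone distributions quoted in the introduction, because $1/(2n+1)$ and $1/x$ are completely monotone. In particular, $UX_2$ is exponential, so the previously known range in Corollary \ref{col:gamma} $(ii)$ was $r\le2$. Theorem \ref{th:B} is not contained in Theorem \ref{th:A}, as differences proportional to $(2n+1)c^n$ show.

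The weight $2n+1$ is the largest possible. To see this, let $g_0=1$, $g_n>0$ and $\limsup g_n^{1/n}\le1$, and suppose that Theorem \ref{th:B} holds with $g_n$ in place of $2n+1$. For $0<c<1$, the symmetric distribution with differences proportional to $g_nc^n$ is then i.d., so its characteristic function is positive. By (\ref{eq:PV}), this means that
\[
\sum_{k\ge0}g_kc^k\sin(2k+1)\theta\ \ge\ 0,\qquad0\le\theta\le\pi .
\]
As in the classical coefficient bound for typically real functions, multiply by the nonnegative function $(2n+1)\sin\theta-\sin(2n+1)\theta$ and integrate over $[0,\pi]$. Letting $c\to1$, we get $g_n\le2n+1$ for every $n$.}
\end{remark}

\begin{remark}
{\rm Lemma \ref{lem:zeros} with $L=0$ shows that a distribution $\{p_n:\ n\ge0\}$ is i.d.\ whenever $\{p_n/(2n+1)\}$ is completely monotone. By approximation, its generating function $V$ may be taken in the form (\ref{eq:V}), with $2J$ simple zeros. None of them lies in $[0,\infty)$. By (\ref{eq:im}), applied to the terms of $\Psi(\zeta)=\zeta V(\zeta^2)$, none lies in the closed unit disc. The lemma, applied to their square roots in the upper half-plane, makes (\ref{eq:nu}) nonnegative. Sampling a finite mixture of gamma densities with shape $2$ at the points $(n+\frac12)\delta$, and passing to limits, now gives the theorem of Kristiansen (1994).}
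\end{remark}

\begin{remark}
{\rm It is natural to hope that ``completely monotone'' in Theorem \ref{th:B} can be replaced by ``log-convex''. That would unite Theorem \ref{th:B} with the theorem of {\tt SSG}. It is false, even for symmetric distributions and even with the weight reduced to $(2n+1)^\gamma$, however small $\gamma>0$ is. Indeed, since $(2n+1)^{-\beta}$ is log-convex for $\beta>0$, it suffices to consider $\gamma<1/2$. If the statement held for such a $\gamma$, the sampling in the proof of Corollary \ref{col:gamma} would make the following density i.d. The example also shows that, in Corollary \ref{col:cont}, the factor $g$ cannot be allowed to grow like any positive power of $x$.}
\end{remark}

\begin{example}
{\rm Let $0<\gamma<1/2$. In (\ref{eq:f}), take $\alpha=0$ and let $v_+=v_-$ be proportional to
\[
x^\gamma\max(e^{-2x},e^{-1-x})=w_0(x)+w_1(x),\qquad w_0(x)=x^\gamma e^{-2x}.
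\]
The function $w_1$ vanishes on $(0,1]$ and is smooth on $[1,\infty)$, with $w_1'(1+)=e^{-2}$. Let $S_i(t)=\int_0^\infty w_i(x)\sin tx\,dx$. The characteristic function $\varphi(t)$ is proportional to $(S_0(t)+S_1(t))/t$, and
\begin{align*}
S_0(t)&=\Gamma(1+\gamma)\,(4+t^2)^{-(1+\gamma)/2}\sin\big((1+\gamma)\arctan(t/2)\big),\\
S_1(t)&=-e^{-2}t^{-2}\sin t+O(t^{-3}),\qquad t\to\infty ,
\end{align*}
the second formula following from integration by parts.

Suppose that the distribution is i.d. Then $\varphi>0$ and, away from the origin, the L\'evy measure is the inverse Fourier transform of the tempered distribution $\log\varphi$. Since $2\gamma-2<-1$,
\[
\log\varphi(t)={\rm const}+\log\frac{S_0(t)}{t}-B|t|^{\gamma-1}\sin|t|+\psi(t),
\]
with $B>0$ and $\psi\in L^1(\RR)$. The function $\log(S_0(t)/t)$ is smooth and has an integrable second derivative. So its transform, like that of $\psi$, is continuous away from the origin. On $(0,1)$, the transform of the remaining nonconstant term is
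\[
-\frac{B}{2\pi}\,\Gamma(\gamma)\sin\frac{\pi\gamma}{2}\,\big((1+x)^{-\gamma}+(1-x)^{-\gamma}\big),
\]
which tends to $-\infty$ as $x\uparrow1$. The L\'evy measure would then be negative on an interval to the left of $1$, a contradiction.}
\end{example}

\begin{remark}
{\rm Both theorems give sufficient conditions with optimal constants. Neither characterizes infinite divisibility among all distributions with a mode at the origin. The classes in Theorem \ref{th:B} and Corollary \ref{col:gamma} $(i)$ are convex, and so is the class in Corollary \ref{col:cont} once the factors $g$ for the two sides are fixed. We have not determined whether mixtures involving different factors $g$ are always i.d.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{bkp}
Berg, C., Koumandos, S. \& Pedersen, H.L. (2021). Nielsen's beta function and some infinitely divisible distributions. {\em Math.\ Nachr.}, {\bf 294}, 426--449. arXiv:1905.04131.

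\bibitem{bh}
Bhatia, R. (1997). {\em Matrix Analysis}. New York: Springer.

\bibitem{b87}
Bondesson, L. (1987). On the infinite divisibility of the half-Cauchy and other decreasing densities and probability functions on the nonnegative line. {\em Scand.\ Actuar.\ J.}, 225--247.

\bibitem{b92}
Bondesson, L. (1992). {\em Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics, Vol.\ {\bf 76}, New York: Springer.

\bibitem{go}
Goldie, C.M. (1967). A class of infinitely divisible random variables. {\em Proc.\ Cambridge Philos.\ Soc.}, {\bf 63}, 1141--1143.

\bibitem{ka}
Kaluza, T. (1928). \"Uber die Koeffizienten reziproker Potenzreihen. {\em Math.\ Z.}, {\bf 28}, 161--170.

\bibitem{kr}
Kristiansen, G.K. (1994). A proof of Steutel's conjecture. {\em Ann.\ Probab.}, {\bf 22}, 442--452.

\bibitem{pe}
Pereira, R. (2003). Differentiators and the geometry of polynomials. {\em J.\ Math.\ Anal.\ Appl.}, {\bf 285}, 336--348.

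\bibitem{rao}
Rao, C.R., Shanbhag, D.N., Sapatinas, T. \& Rao, M.B. (2009). Some properties of extreme stable laws and related infinitely divisible random variables. {\em J.\ Statist.\ Plann.\ Inference}, {\bf 139}, 802--813.

\bibitem{ssg}
Sapatinas, T., Shanbhag, D.N. \& Gupta, A.K. (2011). Some new approaches to infinite divisibility. {\em Electron.\ J.\ Probab.}, {\bf 16}, 2359--2374. arXiv:1109.5600.

\bibitem{ss}
Shanbhag, D.N. \& Sreehari, M. (1977). On certain self-decomposable distributions. {\em Z.\ Wahrsch.\ Verw.\ Gebiete}, {\bf 38}, 217--222.

\bibitem{s67}
Steutel, F.W. (1967). Note on the infinite divisibility of exponential mixtures. {\em Ann.\ Math.\ Statist.}, {\bf 38}, 1303--1305.

\bibitem{s70}
Steutel, F.W. (1970). {\em Preservation of Infinite Divisibility under Mixing and Related Topics}. Mathematical Centre Tracts, Vol.\ {\bf 33}, Amsterdam: Mathematisch Centrum.

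\bibitem{svh}
Steutel, F.W. \& van Harn, K. (2004). {\em Infinite Divisibility of Probability Distributions on the Real Line}. New York: Marcel Dekker.

\bibitem{wk}
Warde, W.D. \& Katti, S.K. (1971). Infinite divisibility of discrete distributions, II. {\em Ann.\ Math.\ Statist.}, {\bf 42}, 1088--1090.

\end{thebibliography}
\end{document}
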